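\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\cb{\mathcal B}
\def\cc{\mathcal C}
\def\cf{\mathcal F}
\def\cn{\mathcal N}
\def\cp{\mathcal P}
\def\cs{\mathcal S}
\def\ct{\mathcal T}
\def\cv{\mathcal V}
\def\fg{\mathfrak g}
\def\fp{\mathfrak p}
\def\ft{\mathfrak t}
\def\fu{\mathfrak u}
\def\fsl{\mathfrak{sl}}
\def\ee{\mathbf e}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[]{Connected components of generic character varieties for non-simply laced groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the connected components of character varieties of punctured spheres for the simply connected groups of types $B_n$, $C_n$, $F_4$ and $G_2$, when the local monodromies are generic and semisimple and one of them is regular. For $GL_n$ such varieties are connected by a theorem of Hausel, Letellier and Rodriguez-Villegas. For our groups we find all the exceptions to connectedness; they have $2^{n-1}$, $2$ or $4$, $4$ or $6$, and $3$ components respectively.
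\end{abstract}
\maketitle

\section{Introduction}

\subsection{} Let $G$ be a simple, simply connected algebraic group over $\CC$ and let $\cc_0,\dots,\cc_m$ be semisimple conjugacy classes of $G$. Put
$$R=\{(g_0,\dots,g_m)\in\cc_0\times\dots\times\cc_m;\ g_0\cdots g_m=1\},\qquad X=R/\!/G.$$
The character variety $X$ parametrizes $G$-local systems on a sphere with $m+1$ punctures and prescribed local monodromy. The tuple of classes is called \emph{generic} if $g_0\cdots g_m\notin[Q,Q]$ for every proper parabolic subgroup $Q$ and all $g_k\in\cc_k\cap Q$. In this case $X$ has only finite quotient singularities, so its connected components are irreducible.

We are concerned with the set $\pi_0(X)$. For $GL_n$, Hausel, Letellier and Rodriguez-Villegas \cite{HLRV} proved that generic character varieties are connected whenever they are nonempty. Letellier \cite{Le} extended this to closures of arbitrary classes, and Shu \cite{Sh} removed the genericity. For general reductive groups (with connected center), Giannini, Kamgarpour, Nam and Whitbread \cite{GKNW} computed $\pi_0(X)$ when \emph{all} the classes are strongly regular; they find a single component if the derived group is simply connected. Rigid symplectic local systems of rank four were classified by Bogner and Reiter \cite{BR}.

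In this paper only \emph{one} class is required to be regular, as in Simpson's work \cite{Si} on products of matrices. We compute $\pi_0(X)$ in this generality for all the groups with two root lengths.

\subsection{} We assume throughout that the tuple is generic and that $\cc_0$ is regular. A central class can be absorbed into $\cc_0$, so we also assume that $\cc_1,\dots,\cc_m$ are not central. The \emph{type} of a class is the type of the root system of its centralizer; a tilde marks a simply laced component made of short roots.

For $G=Sp_{2n}$, choose $g_k\in\cc_k$ and define
$$\Upsilon=\Big\{\epsilon_1\cdots\epsilon_m;\ \epsilon_k\in\{\pm1\},\ \sum_{k=1}^m\rk(g_k-\epsilon_k)=2n\Big\}\subseteq\{\pm1\}.$$

\begin{thm}\label{main}
Assume $X\neq\emptyset$.

(a) If $G=Sp_{2n}$ with $n\ge2$, then $X$ has $2^{|\Upsilon|}$ connected components.

(b) Let $G=Spin_{2n+1}$ with $n\ge3$. If $m=2$ and each of $\cc_1,\cc_2$ has on $\CC^{2n+1}$ an eigenvalue $\neq\pm1$ of multiplicity $n$, then $X$ consists of $2^{n-1}$ points. Otherwise $X$ is connected.

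(c) Let $G=F_4$. If the types of $\cc_1,\dots,\cc_m$ are, up to order,
$$(B_4,B_4,B_4,B_4),\ (B_4,B_4,B_3),\ (B_3,B_3),\ (B_4,A_2)\ \text{ or }\ (B_4,A_2+\tilde A_1),$$
then $X$ has $4$ connected components. If they are $(B_4,B_2)$, it has $6$. Otherwise $X$ is connected.

(d) Let $G=G_2$. If the types of $\cc_1,\dots,\cc_m$ are, up to order, $(A_2,A_2,A_2)$ or $(A_2,A_1)$, then $X$ has $3$ connected components. Otherwise $X$ is connected.

Moreover, $X$ is nonempty in all the exceptional cases of (b), (c) and (d).
\end{thm}

These numbers are explained by a symmetry, which exists for every $G$.

\begin{thm}\label{action}
The number $|\pi_0(X)|$ does not depend on $\cc_0$. If $X\neq\emptyset$, the affine Weyl group of $G$ acts transitively on $\pi_0(X)$. If $G$ has two root lengths, the reflections in short affine roots act trivially.
\end{thm}

\begin{rmk}
Case (b) gives exponentially many non-isomorphic rigid local systems with the same local monodromy. We do not treat tuples without a regular class, nor non-semisimple classes.
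\end{rmk}

The proofs do not use point counting. First, we extend local systems to connections on parahoric bundles, and identify $\pi_0(X)$ with the set $\cf$ of families of indecomposable bundles having the largest possible number of parameters. This point of view is due to Crawley-Boevey \cite{CB} for $GL_n$; see also Soibelman \cite{So} and Jakob-Yun \cite{JY}. Second, we move these families along the projective lines attached to the simple affine roots at the regular puncture. This gives the action in Theorem \ref{action}; it is an affine version of Knop's action \cite{Kn} on families of orbits of a Borel subgroup. Third, we show that a simple reflection can act nontrivially only if there are many local systems with a flat root vector, which forces a numerical equality. Finally, we count the transposed pairs of a reflection by means of character varieties of a smaller group.

The main difficulty is in the last step. The exponents there are no longer generic, so decomposable bundles also carry connections. It turns out that they account for exactly one half of the relevant local systems.

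In \S2 we recall parahoric bundles and connections. In \S3 we introduce $\cf$ and the action. In \S4 we deduce the main theorems from Propositions \ref{k1} and \ref{k2}, which are proved in \S5 and \S6.

\section{Preliminaries}

\subsection{}\label{setup1} Let $T\subseteq G$ be a maximal torus, of dimension $r$, and let $\ft\subseteq\fg$ be the Lie algebras. For a semisimple operator $g$ on a vector space $V$, we write $\rk_V(g)$ for the rank of $g-1$. Set
$$Y=\cc_1\times\dots\times\cc_m,\qquad 2d=\dim Y-\dim G-r,$$
and let $\mu:Y\to G$ be the product map. We use two standard facts (cf. \cite[\S3]{GKNW}).

(a) The cokernel of the differential of a product map of conjugacy classes is dual to the centralizer of the tuple in $\fg$. So $\mu$ is dominant if and only if some point of $Y$ has trivial centralizer in $\fg$.

(b) For a generic tuple, the points of $R$ have finite stabilizers, and the stack $[R/G]$ is smooth of pure dimension $2d$. A general class $\cc_0$ makes the tuple generic. Hence $\dim Y\ge\dim G+r$ if $\mu$ is dominant.

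\subsection{}\label{setup2} We view the affine root $\alpha+l$, with root space $z^l\fg_\alpha\subseteq\fg((z))$, as an affine function on $\ft$. Let $a_0,\dots,a_r$ be the simple affine roots and let $s_0,\dots,s_r$ be the corresponding generators of the affine Weyl group $W^a$.

For $\lambda\in\ft$, let $\nabla_\lambda$ be the connection with connection form $\lambda\,dz/z$. Its monodromy is $\ee(\lambda)=\exp(-2\pi\sqrt{-1}\lambda)$. A parahoric subgroup $\cp\supseteq T$ of $G(\CC((z)))$ is \emph{adapted} to $\lambda$ if the affine roots of its Levi factor are exactly those vanishing at $\lambda$. Such subgroups exist: take the parahoric subgroup of a general point $\mathrm{Re}\,\lambda+c\,\mathrm{Im}\,\lambda$ with $c\in\mathbb R$. If $\fu$ is the pro-nilpotent radical of $\fp=\mathrm{Lie}\,\cp$, then $\nabla_\lambda+\fu\,dz/z$ is stable under $\cp$.

Fix distinct points $x_0,\dots,x_m\in\PP^1$. For $k\ge1$, fix $\lambda_k\in\ft$ with $\ee(\lambda_k)\in\cc_k$ and a parahoric subgroup $\cp_k$ adapted to $\lambda_k$. Let $\cb$ be the stack of parahoric $G$-bundles on $\PP^1$ with level $\cp_k$ at $x_k$ and with standard Iwahori level at $x_0$. Let $\cb_i$ be obtained by replacing the Iwahori subgroup with the minimal standard parahoric subgroup of $a_i$. The projection $\pi_i:\cb\to\cb_i$ is a $\PP^1$-bundle. By \cite{He}, these stacks are smooth, irreducible and locally of finite type, and the affine flag variety at $x_0$ surjects onto $\cb$.

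Let $\fp_E$ be the adjoint vector bundle of a bundle $E$, and let $\Omega$ be the canonical bundle of $\PP^1$. Under the residue pairing, $\fu\,dz/z$ is the annihilator of $\fp$, and $\fp/\fu$ is the Lie algebra of the centralizer of $\ee(\lambda)$. It follows that $-2\deg\fp_E$ is the sum of the dimensions of the $m+1$ conjugacy classes. Thus
$$\dim\cb=-\chi(\fp_E)=d,\qquad\dim\cb_i=d-1.$$

\subsection{}\label{setup3} Suppose the level at $x_0$ is adapted to $\lambda$. A \emph{connection of exponent $\lambda$} on $E$ is a connection which is regular away from the $x_k$, and lies in $\nabla_{\lambda_k}+\fu_k\,dz/z$ in a trivialization at $x_k$, where $\lambda_0=\lambda$. If such connections exist, they form an affine space over $H^0(\fp_E^\vee\otimes\Omega)$. Let $R_\lambda$ be defined as $R$, with the class of $\ee(\lambda)$ in place of $\cc_0$.

\begin{lem}[cf. \cite{Bo}]\label{RH}
Monodromy is an isomorphism of analytic stacks from the stack of bundles with a connection of exponent $\lambda$ to $[R_\lambda/G]$.
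\end{lem}
\begin{proof}
The operator $z\partial_z+\mathrm{ad}\,\lambda$ is invertible on $\fu$. So every element of $\nabla_\lambda+\fu\,dz/z$ is gauge equivalent to $\nabla_\lambda$ by a unique element of the pro-unipotent radical of $\cp$. The automorphism group of $\nabla_\lambda$ is the centralizer of $\ee(\lambda)$. It is connected, and it is the Levi factor of $\cp$. Hence gluing the models $\nabla_{\lambda_k}$ to a local system, which can be done in holomorphic families, is inverse to taking monodromy.
\end{proof}

We call $E$ \emph{indecomposable} if $\Aut(E)^\circ$ is unipotent. The first part of the next lemma is a form of Weil's criterion (cf. \cite{AB}).

\begin{lem}\label{weil}
(a) An indecomposable bundle carries a connection of exponent $\lambda$.

(b) If a decomposable bundle carries a connection of exponent $\lambda$, then it carries one which is fixed by a nontrivial torus of automorphisms.
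\end{lem}
\begin{proof}
(a) The obstruction lies in $H^1(\fp_E^\vee\otimes\Omega)=H^0(\fp_E)^*$. Let $\psi\in H^0(\fp_E)$. It is nilpotent, so there is a rational trivialization of $E$ in which $\psi$ takes values in the nilradical of a Borel subalgebra $\mathfrak b\supseteq\ft$. By the Iwasawa decomposition, at each $x\in\PP^1$ there is a local connection of the required kind whose form $A_x$ in this trivialization is $\mathfrak b$-valued. The value of the obstruction on $\psi$ is $\sum_x\mathrm{Res}_x\langle A_x,\psi\rangle=0$.

(b) A torus acting on an affine space by affine maps has a fixed point.
\end{proof}

A \emph{family} is an irreducible closed reduced substack $\cs$ of $\cb$ or $\cb_i$. It is called indecomposable if its general member $E$ is so. Its number of parameters is $p(\cs)=\dim\cs+\dim\Aut(E)$.

\begin{lem}\label{dim}
Assume that the general member of a family $\cs$ carries a connection of exponent $\lambda$. Then the connections on the general members form an irreducible stack. Its dimension is $d+p(\cs)$ if $\cs\subseteq\cb$, and $d-1+p(\cs)$ if $\cs\subseteq\cb_i$.
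\end{lem}
\begin{proof}
Over a dense open substack of $\cs$, it is a torsor under a vector bundle of rank $h^1(\fp_E)=\dim\Aut(E)-\chi(\fp_E)$.
\end{proof}

\section{The set $\cf$}

Let $\cf$ be the set of indecomposable families $\cs\subseteq\cb$ with $p(\cs)=d$. It does not depend on $\cc_0$. We call $\lambda\in\ft$ \emph{generic} if $\ee(\lambda)$ is regular and its class makes the tuple generic.

\begin{prop}\label{bij}
Every indecomposable family $\cs\subseteq\cb$ satisfies $p(\cs)\le d$. For generic $\lambda$, taking underlying bundles defines a bijection $\beta_\lambda:\pi_0(R_\lambda)\to\cf$.
\end{prop}
\begin{proof}
By Lemma \ref{RH} and \S\ref{setup1}(b), the stack of connections of exponent $\lambda$ is smooth of pure dimension $2d$ and has finite stabilizers. By Lemma \ref{weil}, its image in $\cb$ is the set of indecomposable bundles. Now both statements follow from Lemma \ref{dim}.
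\end{proof}

We say that a family $\cs\subseteq\cb$ is \emph{$i$-saturated} if $\cs=\pi_i^{-1}\pi_i(\cs)$. Let $\cf_i$ be the set of indecomposable families $\ct\subseteq\cb_i$ with $p(\ct)=d$.

\begin{lem}\label{pair}
(a) Every indecomposable family $\ct\subseteq\cb_i$ satisfies $p(\ct)\le d$.

(b) If $\cs\in\cf$ is not $i$-saturated, then $\pi_i(\cs)\in\cf_i$.

(c) Let $\ct\in\cf_i$ and let $F\in\ct$ be general. Then $\Aut(F)^\circ$ acts nontrivially on the line $\pi_i^{-1}(F)$. Exactly two members of $\cf$ have image $\ct$, namely $\ct^+=\pi_i^{-1}(\ct)$ and the divisor $\ct^-\subseteq\ct^+$ swept out by the unique fixed points on these lines.
\end{lem}
\begin{proof}
Let $\ct$ be indecomposable and $F\in\ct$ general. If the unipotent group $\Aut(F)^\circ$ acts trivially on the line, then $p(\pi_i^{-1}(\ct))=p(\ct)+1$. Otherwise it has one fixed point and one open orbit, and the two resulting families both have $p(\ct)$ parameters. By Proposition \ref{bij}, this proves (a), and shows that $\ct^\pm\in\cf$ in (c).

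Suppose that $\cs\in\cf$ is not $i$-saturated. It meets the general fiber over $\pi_i(\cs)$ in a finite set, which is fixed pointwise by $\Aut(F)^\circ$. So $\Aut(F)^\circ=\Aut(E)^\circ$ for $E$ in this set, and $\dim\pi_i(\cs)=\dim\cs$. This proves (b) and the rest of (c).
\end{proof}

Let $\sigma_i$ be the involution of $\cf$ which exchanges $\ct^+$ and $\ct^-$ for each $\ct\in\cf_i$ and fixes all other elements.

\begin{prop}\label{Wa}
The assignment $s_i\mapsto\sigma_i$ defines an action of $W^a$ on $\cf$. It is transitive if $\cf\neq\emptyset$.
\end{prop}
\begin{proof}
Let $\lambda$ be generic. Then $R_{w\lambda}=R_\lambda$ for $w\in W^a$. A lift of $s_i$ to the minimal parahoric subgroup of $a_i$ carries $\nabla_\lambda$ to $\nabla_{s_i\lambda}$. So the extensions of a local system with exponents $\lambda$ and $s_i\lambda$ are two distinct points on one fiber of $\pi_i$. Hence the permutation $\beta_{s_i\lambda}\beta_\lambda^{-1}$ of $\cf$ preserves images under $\pi_i$, and does not fix any $\ct^-$. By Lemma \ref{pair}, it equals $\sigma_i$. As this holds for all generic $\lambda$, the $\sigma_i$ satisfy the relations of $W^a$.

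Any two points of the affine flag variety are joined by a chain of lines attached to simple affine roots. So $\cb$ is the only family which is $i$-saturated for all $i$. Thus any other $\cs\in\cf$ satisfies $\dim\sigma_i(\cs)>\dim\cs$ for some $i$, and its orbit contains $\cb$.
\end{proof}

\begin{lem}\label{two}
Assume $r\ge2$ and $i\neq j$. If $\sigma_i(\cs)\neq\cs$, then $\sigma_j(\cs)\neq\sigma_i(\cs)$.
\end{lem}
\begin{proof}
Otherwise, we may assume that $\cs$ is a divisor in $\cs'=\sigma_i(\cs)=\sigma_j(\cs)$. Then $\cs'$ is a union of fibers of the projection to the parahoric level of $\{a_i,a_j\}$. These fibers are flag varieties of rank two. So $\cs$ meets a general fiber, say over $F$, in an infinite set. Let $E$ be a general point of this set and put $A=\Aut(F)^\circ$.

The unipotent group $\Aut(E)^\circ$ acts nontrivially on both lines through $E$. So it contains an element $u$ acting on the fiber as a regular unipotent element, and $E$ is the only fixed point of $u$. A Borel subgroup of $A$ containing $u$ has a fixed point. Hence it fixes $E$, and therefore it is unipotent. It follows that $A$ is unipotent and fixes $E$. This applies to infinitely many points of the fiber, which is absurd since $u\in A$.
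\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{}\label{crit} Fix $i$ and let $\alpha$ be the gradient of $a_i$. Let $\fsl_2\subseteq\fg$ be the subalgebra of $\alpha$, let $\psi\in\fg_\alpha$ be nonzero, and let $M\subseteq G$ be the centralizer of $\fsl_2$. As a module for $M\times\fsl_2$,
$$\fg=\bigoplus_{j\ge0}V_j\otimes S^j\CC^2.$$
For $j\ge1$ we put $V_j'=V_j$, except that $V_2'=V_2/\CC\psi$. Let $T_i\subseteq M$ be the image under $\ee$ of the hyperplane $a_i=0$.

Let $\bar\cc=(\bar\cc_1,\dots,\bar\cc_m)$ be a tuple of conjugacy classes of $M$ with $\bar\cc_k\subseteq\cc_k$. There are finitely many such tuples. Choose $\bar g_k\in\bar\cc_k$ and set
$$h_j=\sum_{k=1}^m\rk_{V_j'}(\bar g_k)-\dim V_j'.$$
We say that $\bar\cc$ is \emph{dominant} if $\bar\cc_1\cdots\bar\cc_m$ contains $t^{-1}$ for general $t\in T_i$. We say that it is \emph{critical} if moreover $h_1=2$ and $h_j=0$ for $j\ge2$.

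\begin{prop}\label{k1}
If $\sigma_i$ is not the identity, then there exists a critical tuple.
\end{prop}

We prove this in Section \ref{sec k1}.

\begin{prop}\label{k2}
Let $G=F_4$ or $G_2$ and let $a_i$ be long. Then
$$|\cf_i|=\sum_{\bar\cc\ \mathrm{critical}}|\pi_0(X_{\bar\cc})|,$$
where $X_{\bar\cc}$ is the character variety of $M$ for $\bar\cc$ and a general additional class.
\end{prop}

We prove this in Section \ref{sec k2}.

\begin{lem}\label{short}
If $G$ has two root lengths and $a_i$ is short, there is no critical tuple.
\end{lem}
\begin{proof}
In types $B_n$ ($n\ge2$) and $G_2$ we have $V_1=0$, so $h_1=0$. In the other cases, suppose that $\bar\cc$ is critical.

Case (1): $G=Sp_{2n}$ with $l=n-2\ge1$. Then $M=O_2\times Sp_{2l}$, $V_1=\CC^2\otimes\CC^{2l}$ and $\dim V_2'=2$. Write $\bar g_k=(x_k,y_k)$. By dominance, at least two $x_k$ are reflections. Each has rank one on $V'_2$. Since $h_2=0$, there are exactly two, say $x_1$ and $x_2$, and $x_k=\pm1$ for $k\ge3$. For $k=1,2$, the number $\rk_{V_1}(\bar g_k)-2l$ counts the eigenvalues $\ne\pm1$ of $y_k$. For $k\ge3$ we would have $\rk_{V_1}(\bar g_k)\ge4$. So $h_1=2$ forces $m=2$, where, say, $y_1^2=1$ and $y_2$ has exactly two eigenvalues $\neq\pm1$. The classes of $y_1$ and $y_2$ have dimensions at most $l^2$ and $(l-1)^2+4l-2$. The sum is less than $2l^2+2l=\dim Sp_{2l}+l$, contradicting \S\ref{setup1}(b).

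Case (2): $G=F_4$. The centralizer of $\alpha^\vee$ is $(Spin_7\times\mathbb G_m)/\{\pm1\}$. It acts on $V_2$ and $V_1$ by the vector and spin representations, twisted by the weights $2$ and $1$ of $\mathbb G_m$. The group $M$ is the stabilizer of the non-isotropic vector $\psi\in V_2$. So a semisimple element of $M$ has eigenvalues
$$\begin{array}{lll}
a^{\pm2},b^{\pm2},c^{\pm2}\text{ on }V_2', & a^{\pm1}b^{\pm1}c^{\pm1}\text{ on }V_1, & \text{if it lies in }M^\circ;\\
1,-1,a^{\pm2},b^{\pm2}\text{ on }V_2', & \pm a^{\pm1}b^{\pm1}\text{ on }V_1, & \text{otherwise.}
\end{array}$$
The ranks of the $\bar g_k$ add up to $6$ on $V_2'$ and to $10$ on $V_1$. Hence some $\bar g_k$ has $\rk_{V_1}(\bar g_k)\equiv2\bmod 4$. If $\bar g_k\in M^\circ$, this requires $a^2,b^2,c^2\neq1$. Then all other entries act trivially on $V_2'$, contradicting dominance. If $\bar g_k\notin M^\circ$, it requires $a^2=b^{\pm2}\neq\pm1$. Then $\bar g_k$ has rank $5$ and a double eigenvalue $a^2$ on $V_2'$, and the other entries have total rank one. So the product always has the eigenvalue $a^2$, again contradicting dominance.
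\end{proof}

\begin{proof}[Proof of Theorem \ref{action}]
Combine Propositions \ref{bij}, \ref{Wa} and \ref{k1} with Lemma \ref{short}.
\end{proof}

\subsection{} We now prove Theorem \ref{main}. By Theorem \ref{action}, only the long simple affine roots matter, and we may take $\cc_0$ general. For a long root, $V_j'=0$ when $j\ge2$. We write $V=V_1$. Thus a dominant tuple is critical if and only if $\sum_k\rk_V(\bar g_k)=\dim V+2$.

\begin{proof}[Proof of Theorem \ref{main} for $Sp_{2n}$]
Here $M=\{\pm1\}\times Sp_{2n-2}$. If $\bar g_k$ has first component $\epsilon_k$, then $\rk_V(\bar g_k)=\rk(g_k-\epsilon_k)$. There are two long simple affine roots. Their reflections commute, and the first component of $T_i$ is $1$ for one of them and $-1$ for the other. By Proposition \ref{k1}, such a reflection acts trivially unless its sign lies in $\Upsilon$. So $|\pi_0(X)|\le2^{|\Upsilon|}$.

Conversely, let $\epsilon=\epsilon_1\cdots\epsilon_m\in\Upsilon$ be as in the definition. Put $g_k'=\epsilon_kg_k$ and $U_k=\mathrm{Im}(1-g_k')$. Each $U_k$ is a symplectic subspace. Let $f\in\CC[Y]$ be the determinant of $\iota:\bigoplus_kU_k\to\CC^{2n}$ with respect to the symplectic volume forms. The operator
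$$1-\epsilon\mu=\sum_kg_1'\cdots g_{k-1}'(1-g_k')$$
is the composition of the adjoint of $\iota$, the map $\bigoplus_k(1-g'_k)|_{U_k}$, a unipotent triangular map, and $\iota$. Hence $\det(1-\epsilon\mu)=cf^2$ for a constant $c\ne0$. The functions $\det(1-g)$ and $\det(1+g)$ on $G$ are independent modulo squares, because each vanishes simply along its own divisor. So $\CC(Y)$ contains an extension of $\CC(G)$ of degree $2^{|\Upsilon|}$. Therefore the general fiber of $\mu$, and with it $X$, has at least $2^{|\Upsilon|}$ components.
\end{proof}

\begin{rmk}
Four components do occur. In $Sp_8$, let $g_1$ have eigenvalues $1,-1$, each four times, and let $g_2$ have eigenvalues $1,1,1,1,a^{\pm1},b^{\pm1}$ with $a,b$ general. Then $|\Upsilon|=2$. For a general pair, the fixed space of $g_1$ is the graph of an isomorphism from $\mathrm{Im}(g_2-1)$ to $\ker(g_2-1)$. An element of $\fg$ centralizing the pair is diagonal on $\mathrm{Im}(g_2-1)$ and preserves a second, general symplectic form on it. So it is zero, and $\mu$ is dominant.
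\end{rmk}

\begin{proof}[Proof of Theorem \ref{main} for $Spin_{2n+1}$]
Here $M=SL_2\times Spin_{2n-3}$ and $V=\CC^2\otimes\CC^{2n-3}$. In a dominant tuple, at least two entries $(x,y)$ have $x$ non-central. If $x$ has eigenvalues $a^{\pm1}\neq\pm1$, and $a$ has multiplicity $e\le n-2$ as an eigenvalue of $y$, then $\rk_V(x,y)=2(2n-3)-2e\ge2n-2$. Only central elements of $G$ act trivially on $V$. Since $\dim V+2=4n-4$, a critical tuple has $m=2$ and $e=n-2$ for both entries. So $X$ is connected outside the stated case.

In that case $\cc_k\cong SO_{2n+1}/GL_n$. Let $\omega_1,\dots,\omega_n$ be the fundamental weights, and let $\Lambda$ be the monoid generated by $\omega_1,\dots,\omega_{n-1},2\omega_n$. By \cite{Kr}, $\CC[\cc_k]$ is the multiplicity-free sum of the simple modules $L(\nu)$ with $\nu\in\Lambda$. These are self-dual, so $\CC[Y]^G$ has a basis $(\phi_\nu)_{\nu\in\Lambda}$. As $\CC[\cc_k]$ is a domain, $\phi_\nu\phi_{\nu'}$ is a nonzero multiple of $\phi_{\nu+\nu'}$ plus terms which are lower in the dominance order.

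By \cite{CCC}, if a spherical class meets $BwB$ densely, where $B\supseteq T$ is a Borel subgroup, then its dimension is $\ell(w)+\rk(1-w)$. Since $\dim\cc_k=n^2+n$, the class $\cc_k$ meets the big cell. So the matrix coefficients of $L(\nu)$ forming the Cartan component $L(2\nu)\subseteq\mathrm{End}\,L(\nu)$ do not vanish on $\cc_k$. Hence the character of $L(\nu)$ pulls back under $\mu$ to a nonzero multiple of $\phi_{2\nu}$ plus lower terms. It follows that $\CC[Y]^G$ is free over $\CC[G]^G$, with basis the $\phi_\nu$ such that $\nu$ is a sum of distinct weights among $\omega_1,\dots,\omega_{n-1}$. So a general fiber of $Y/\!/G\to G/\!/G$ consists of $2^{n-1}$ points, and $X$ is such a fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $G_2$]
Here $M=SL_2$ and $V=S^3\CC^2$. The elements of order three in $M$ have rank $2$ on $V$ and type $A_2$ in $G$. The other non-central elements have rank $4$ and type $A_1$, and $-1$ has rank $4$. A tuple is dominant if and only if it has at least two non-central entries. So a critical tuple exists exactly in the two listed cases. It is then unique, and $X_{\bar\cc}$ is connected by \cite{HLRV}. By Proposition \ref{k2} and Lemma \ref{two}, the two long simple reflections act as two distinct transpositions. They generate a transitive group, so $|\cf|=3$.
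\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $F_4$]
Here $M=Sp_6$. An element with eigenvalues $x^{\pm1},y^{\pm1},z^{\pm1}$, written $(x,y,z)$, has the fourteen eigenvalues $x^{\pm1},y^{\pm1},z^{\pm1}$ and $x^{\pm1}y^{\pm1}z^{\pm1}$ on $V$. If it is nontrivial, its rank on $V$ is $4$, $8$, $10$, $12$ or $14$. As $\dim V+2=16$, the ranks in a critical tuple are $(4,4,4,4)$, $(4,4,8)$, $(8,8)$ or $(4,12)$. The classes of $M$ with these ranks are the following.
$$\begin{array}{l|c|c|c}
\text{element} & \rk_V & \text{type in }G & \dim\\ \hline
(1,-1,-1) & 4 & B_4 & 8\\
(1,x,x),\ x\neq\pm1 & 8 & B_3 & 14\\
(1,x,y),\ x,y\neq\pm1,\ x\ne y^{\pm1} & 12 & B_2 & 16\\
(1,-1,x),\ x\neq\pm1 & 12 & A_1+B_2 & 14\\
(x,y,z),\ xyz=1,\text{ six distinct eigenvalues} & 12 & A_2 & 18\\
(x,x,x^{-2}),\ x^4\neq1,\ x^3\neq1 & 12 & A_2+\tilde A_1 & 16\\
(x,x,x),\ x\text{ of order }3 & 12 & A_2+\tilde A_2 & 12
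\end{array}$$
By \S\ref{setup1}(b), a dominant pair has total dimension at least $24$. This excludes the types $A_1+B_2$ and $A_2+\tilde A_2$, and leaves the six tuples of the theorem. In each of the five remaining types, the long roots form one orbit of the Weyl group of the centralizer. So a class of $G$ of that type meets $M$ in a single class. We claim that

(i) the six tuples are dominant.

Let $\xi\in\mathfrak{sp}_6$ centralize a general tuple. By \S\ref{setup1}(a), it suffices to show that $\xi=0$. An entry of type $B_4$ amounts to a general plane in $\CC^6$. Note that no nonzero endomorphism of a plane preserves two general symmetric forms infinitesimally.

For $(B_4,B_4,B_4,B_4)$, three of the planes decompose $\CC^6$, and the fourth identifies them with each other. Then $\xi$ acts on all three by the same matrix, and this matrix preserves the general bilinear forms given by the pairings between them. So $\xi=0$.

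For $(B_4,B_2)$ and $(B_4,A_2)$, the second entry decomposes $\CC^6$ into three $\xi$-stable symplectic planes, and two of these contain two stable lines each. Projection identifies all three with the general plane. On it, $\xi$ is traceless and preserves four distinct lines. So $\xi=0$.

In the other cases, an entry of type $B_3$ or $A_2+\tilde A_1$ gives a $\xi$-stable decomposition $\CC^6=P\oplus P^*\oplus P'$, where $P$ and $P^*$ are isotropic eigenplanes. A general plane, or a general isotropic plane, is the graph of a map $P\to P^*\oplus P'$. If $\xi$ preserves it, then $\xi$ is determined by $\xi|_P$, and $\xi|_P$ preserves the symmetric part of $P\to P^*$, which is a general form. For $(B_4,B_4,B_3)$ and $(B_3,B_3)$, the other entries provide two such planes. For $(B_4,A_2+\tilde A_1)$ there is one such plane, and $\xi|_P$ also preserves the two general lines corresponding to the eigenlines in $P'$. So $\xi=0$, and (i) is proved.

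Now we apply Theorem \ref{main}(a) to $M$. The smallest rank of $\bar g\mp1$ on $\CC^6$ is $2$ for type $B_4$, is $4$ for types $B_3$ and $B_2$, and is $6$ for types $A_2$ and $A_2+\tilde A_1$. Hence $|\Upsilon|=1$ for $(B_4,B_2)$, and $\Upsilon=\emptyset$ for the other five tuples. By Proposition \ref{k2}, a long simple reflection has two $2$-cycles on $\cf$ in the first case, and one in the others.

The three long simple reflections generate a symmetric group $S_4$, which acts transitively on $\cf$. If each has one $2$-cycle, they act as three distinct transpositions by Lemma \ref{two}. Two of them commute, so $|\cf|=4$. If each has two $2$-cycles, then $|\cf|=6$. Indeed, by inspection of the subgroups of $S_4$, the only transitive $S_4$-set on which a transposition has exactly two $2$-cycles is $S_4/(S_2\times S_2)$.
\end{proof}

\section{Proof of Proposition \ref{k1}}\label{sec k1}

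We keep the notation of \S\ref{crit}. Fix a general $\lambda$ with $a_i(\lambda)=0$ and put $t=\ee(\lambda)\in T_i$. The centralizer of $t$ in $\fg$ is $\ft+\fsl_2$, and its class has dimension $\dim G-r-2$. Let $\cn$ be the stack of connections of exponent $\lambda$ on members of $\cb_i$. By Lemma \ref{RH}, we identify it with $[R_\lambda/G]$. By \S\ref{setup1}(a), its open substack of points with finite stabilizers has pure dimension $2d-2$.

Let $\Sigma\subseteq\cn$ be the locus where the Lie algebra of the stabilizer is a line of nilpotent elements. The nonzero nilpotent elements of $\ft+\fsl_2$ are conjugate under the centralizer of $t$. So a point of $\Sigma$ is represented by a tuple $(t,g_1,\dots,g_m)$ in the centralizer $M\ltimes U$ of $\psi$. Here $U$ is unipotent, with graded Lie algebra $\bigoplus_{j\ge1}V_j$. Each $g_k$ is semisimple, so it is conjugate under $U$ to its image $\bar g_k\in M$. The classes of the $\bar g_k$ form a tuple $\bar\cc$, and we obtain a partition $\Sigma=\bigsqcup\Sigma_{\bar\cc}$.

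\begin{lem}\label{bound}
If $\bar\cc$ is not critical, then $\dim\Sigma_{\bar\cc}\le2d-2$.
\end{lem}
\begin{proof}
We may assume $\Sigma_{\bar\cc}\neq\emptyset$. Then $\bar\cc$ is dominant, because $t$ is general. We first claim that

(a) the $h_j$ are even, nonnegative, and not all zero.

The element $\bar g_1\cdots\bar g_m=t^{-1}$ has no nonzero fixed vector in $V_j'$. So the map
$$\delta_j:\bigoplus_{k=1}^m(1-\bar g_k)V_j'\to V_j',\qquad(v_k)\mapsto\sum_k\bar g_1\cdots\bar g_{k-1}v_k,$$
is surjective, and $h_j=\dim\ker\delta_j$. For odd $j$ the module $V_j'$ is symplectic, so all the ranks are even. For even $j$ it is orthogonal, so $\det\bar g=(-1)^{\rk_{V'_j}(\bar g)}$ on it. Since $t\bar g_1\cdots\bar g_m=1$, the number $h_j$ is again even.

Suppose that all the $h_j$ vanish. Write $g_k=u_k\bar g_ku_k^{-1}$ with $u_k\in U$, and assume that all the $u_k$ have degree at least $j$. The degree $j$ part of the relation $tg_1\cdots g_m=1$ and the injectivity of $\delta_j$ show that the leading term of $u_k$ is fixed by $\bar g_k$. So we can choose all the $u_k$ of degree at least $j+1$. By induction $g_k=\bar g_k$, and the tuple is centralized by $\fsl_2$. This contradicts the definition of $\Sigma$, and (a) is proved.

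The $U$-saturation of $\bar\cc_k$ has dimension $\dim\bar\cc_k+\sum_{j\ge1}\rk_{V_j}(\bar g_k)$. So it has codimension $\sum_jj\rk_{V_j}(\bar g_k)$ in $\cc_k$. The product $Y'\subseteq Y$ of these saturations is stable under the normalizer of the line $\CC\psi$, which has codimension $1+\sum_jj\dim V_j'$ in $G$. Hence
$$\dim(G\cdot Y')\le\dim Y+1-\sum_jjh_j.$$
As $t$ is general in $T_i$, which has dimension $r-1$, prescribing the class of the product lowers this bound by $r-1$. Subtracting $\dim G$, we get
$$\dim\Sigma_{\bar\cc}\le2d+2-\sum_jjh_j.$$
By (a), $\sum_jjh_j\ge4$ unless $\bar\cc$ is critical.
\end{proof}

\begin{lem}\label{into}
Let $\ct\in\cf_i$. Then the connections on the general members of $\ct$ form an irreducible substack of $\Sigma$ of dimension $2d-1$.
\end{lem}
\begin{proof}
By Lemmas \ref{weil} and \ref{dim}, they form an irreducible stack of dimension $2d-1$. So it does not meet the open substack of $\cn$ with finite stabilizers. The Lie algebra of a stabilizer consists of nilpotent elements, since the bundle is indecomposable. It embeds into $\ft+\fsl_2$, so it is a line.
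\end{proof}

If $\sigma_i$ is not the identity, then $\cf_i\neq\emptyset$. Proposition \ref{k1} now follows from Lemmas \ref{bound} and \ref{into}.

\section{Proof of Proposition \ref{k2}}\label{sec k2}

In this section $G=F_4$ or $G_2$ and $a_i$ is long. Then $M$ is simple and simply connected, $T_i$ is a maximal torus of $M$, and $U$ is the Heisenberg group of the symplectic space $V=V_1$. We keep the notation of Section \ref{sec k1} and fix a critical tuple $\bar\cc$.

Let $\bar R$ be the variety of tuples $\bar g\in\prod_k\bar\cc_k$ with $t\bar g_1\cdots\bar g_m=1$. It is smooth, and $\pi_0(\bar R)=\pi_0(X_{\bar\cc})$. From $\dim\cc_k=\dim\bar\cc_k+2\rk_V(\bar g_k)$ and $h_1=2$ we get $\dim X_{\bar\cc}=2d$. Hence $\dim\bar R=2d+r-1$.

For $\bar g\in\bar R$, the plane $\ker\delta_1$ is the parabolic cohomology of the local system $V$. The lifts of $\bar g$ to solutions $(t,g_1,\dots,g_m)$ in $M\ltimes U$, with $g_k$ conjugate to $\bar g_k$, correspond to the vectors of $\ker\delta_1$ for which the component of the relation in the center of $U$ vanishes. Up to a nonzero factor, this component is the cup square. It is a nondegenerate quadratic form by Poincar\'e duality. The nonzero isotropic vectors give the points of $\Sigma_{\bar\cc}$, and the action of $\alpha^\vee$ rescales them.

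Let $\tilde R\to\bar R$ be the \'etale double cover parametrizing the isotropic lines. The normalizer of $\CC\psi$ in the centralizer of $t$ is connected of dimension $r+1$. Therefore $\Sigma_{\bar\cc}$ has pure dimension $2d-1$, and its irreducible components correspond to those of $\tilde R$.

\begin{lem}\label{line}
For each $\bar g\in\bar R$, one of the two isotropic lines consists of connections on the decomposable bundle attached to $\bar g$.
\end{lem}
\begin{proof}
Let $(F,\nabla)\in\cn$ have monodromy $(t,\bar g)$. The flat sections $\fsl_2$ give a decomposition
$$\fp_F=\fp_M\oplus(\mathcal O\otimes\fsl_2)\oplus(\cv\otimes\CC^2).$$
As in \S\ref{setup2}, $-2\deg\cv=\rk_V(t)+\sum_k\rk_V(\bar g_k)=2\dim V+2$. So $\chi(\cv)=-1$. The map
$$\nabla:H^0(\cv)\to H^0(\cv^\vee\otimes\Omega)$$
is injective, as $V$ has no invariants. By Serre duality its cokernel is a line.

Let $e_+,e_-$ be a weight basis of $\CC^2$ with $\psi e_+=0$, and let $\varphi$ represent a nonzero element of the cokernel. Then $\nabla+\varphi\otimes e_+$ is a connection of exponent $\lambda$ on $F$. It is centralized by $\psi$, and its monodromy lifts $\bar g$. Its class in $\ker\delta_1$ is nonzero. Indeed, otherwise $\varphi=\nabla v$ for a meromorphic section $v$, and then $v\in H^0(\cv)$ because $z\partial_z+\mathrm{ad}\,\lambda_k$ is injective on $\fg((z))/\fp_k$. Adding an element of $\nabla H^0(\cv)$ to $\varphi$ does not change this class. So the class spans a well-defined isotropic line.
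\end{proof}

We call this line the \emph{split line} of $\bar g$.

\begin{lem}\label{dec}
Let $\Sigma'$ be an irreducible component of $\Sigma_{\bar\cc}$ whose general member has a decomposable underlying bundle. Then its general member lies on a split line.
\end{lem}
\begin{proof}
Let $\ct\subseteq\cb_i$ be the family swept out by $\Sigma'$, and let $Z\subseteq\cn$ be the closure of the stack of connections on the general members of $\ct$. By Lemma \ref{dim}, $Z$ is irreducible. It contains $\Sigma'$. We claim that

(a) $\Sigma'$ is dense in $Z$.

Since $\dim Z\ge2d-1$, the general stabilizer on $Z$ has positive dimension. By semicontinuity it has dimension one. If its identity component is unipotent, (a) follows from $\dim\Sigma=2d-1$. Suppose it is a torus. Then the general tuple lies in the centralizer $L$ of this torus, and has no invariants or coinvariants on $\fg/\mathfrak l$. Let $c_k$ and $c_k^L$, for $0\le k\le m$, be the dimensions of the classes of its entries in $G$ and in $L$. Such tuples form a stack of dimension at most $\sum_kc_k^L-2\dim L+1$. Scott's inequality \cite{Sc} gives $\sum_k(c_k-c_k^L)\ge2\dim\fg/\mathfrak l$. Hence
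$$\dim Z\le\sum_kc_k-2\dim G+1=2d-1.$$
So $\Sigma'$ is again dense in $Z$, and (a) is proved.

The lines spanned by long root vectors form a projective variety, and semisimple classes of $M\ltimes U$ are closed. So by (a), every point of $Z$ is represented by a tuple in $M\ltimes U$ lying over a point of $\bar R$. Let $F\in\ct$ be general. By Lemma \ref{weil}(b), it carries a connection $\nabla$ fixed by a nontrivial torus. We claim that

(b) the monodromy of $\nabla$ is conjugate to $(t,\bar g)$ for some $\bar g\in\bar R$.

Represent it by a tuple in $M\ltimes U$ with $g_0=t$. The torus centralizes $t$, so we may conjugate it into $T$ by the centralizer of $t$. The tuple then lies in a proper Levi subgroup containing $T$. The value at $t$ of any character of this Levi subgroup belongs to a finite set determined by the $\cc_k$. As $t$ is general in $T_i$, all these characters are trivial on $T_i$. So the Lie algebra of the torus lies in $\fsl_2$. Together with $\psi$, it generates a subalgebra containing a Borel subalgebra of $\fsl_2$. The centralizer of the latter is $M$, and (b) follows.

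Now we use the decomposition of $\fp_F$ in Lemma \ref{line}. Since $H^0(\Omega)=0$, the connections on $F$ form the affine space
$$\nabla+H^0(\fp_M^\vee\otimes\Omega)+H^0(\cv^\vee\otimes\Omega)\otimes\CC^2.$$
Let $A$ be the affine subspace where the coefficient of $e_-$ vanishes, and let $\varphi$ be as in Lemma \ref{line}. Consider the infinitesimal action of $\Aut(F)$ at $\nabla+\varphi\otimes e_+$, modulo the directions of $A$. Up to signs, the sections $v\otimes e_-$ with $v\in H^0(\cv)$ give $\nabla v\otimes e_-$, and the lowering operator of $\fsl_2$ gives $\varphi\otimes e_-$. These vectors span the quotient. So a general connection on $F$ is isomorphic to a member of $A$. By construction, a general member of $A$ lies on the split line of its $M$-part. Together with (a), this proves the lemma.
\end{proof}

By Lemmas \ref{line} and \ref{dec}, over a very general point of $\bar R$ exactly one of the two isotropic lines gives an indecomposable bundle. Therefore $\tilde R$ splits over each component of $\bar R$, and exactly $|\pi_0(X_{\bar\cc})|$ irreducible components of $\Sigma_{\bar\cc}$ have an indecomposable general bundle.

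Such a component sweeps out an indecomposable family $\ct\subseteq\cb_i$ with $d-1+p(\ct)\ge2d-1$. By Lemma \ref{pair}(a), $\ct\in\cf_i$, and the component is dense in the stack of connections over the general members of $\ct$. Conversely, by Lemmas \ref{bound} and \ref{into}, every $\ct\in\cf_i$ arises in this way from a unique critical tuple and a unique component. Summing over the critical tuples proves Proposition \ref{k2}.

\end{document}
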